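\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cG}{\mathbf{G}}
\newcommand{\cH}{\mathbf{H}}
\newcommand{\cT}{\mathbf{T}}

\begin{document}

\title{The Realizability Question for Free Resolutions of Length 3}
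\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal $I$ in a regular local ring $(R,\fm,\Bbbk)$ with $\pd_R R/I=3$ belongs to one of five classes, according to the multiplication on $\Tor^R_\bullet(R/I,\Bbbk)$. In 2012 Avramov asked which combinations of class, Betti numbers, and Cohen--Macaulay defect occur. We answer this question completely, for perfect and imperfect ideals alike. The answer is the same for every regular local ring of dimension at least $3$. For perfect ideals it confirms the conjectures of Christensen, Veliche, and Weyman.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,\Bbbk)$ be a regular local ring and $I$ an ideal with $\pd_RR/I=3$. The minimal free resolution of $R/I$ has the shape
\[
0\longrightarrow R^n\xrightarrow{\ d_3\ }R^{m+n-1}\xrightarrow{\ d_2\ }R^m\xrightarrow{\ d_1\ }R,
\]
and $(m,n)$ is called the \emph{format} of $I$. By Buchsbaum and Eisenbud \cite{BE77} this resolution is a differential graded (DG) algebra. Weyman \cite{Weyman} and Avramov, Kustin, and Miller \cite{AKM} showed that the algebra $A=\Tor^R_\bullet(R/I,\Bbbk)$ falls into one of the classes $\cC(3)$, $\cT$, $\cB$, $\cG(r)$, and $\cH(p,q)$, which are recalled in \ref{classes}. The Cohen--Macaulay defect of $R/I$ is $3-\grade I$, so $I$ is perfect exactly when its grade is $3$. Avramov's \emph{realizability question} \cite[Question 3.8]{Av12} asks which combinations of defect, format, and class occur.

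Most earlier work concerns grade $3$. Restrictions were found by Avramov \cite{Av81,Av12}, Brown \cite{Brown}, S\'anchez \cite{Sanchez}, and Christensen, Veliche, and Weyman \cite{CVW20}. The last three authors conjectured in \cite[7.4]{CVW20} that for $m\ge5$ and $n\ge3$ the known restrictions on the classes $\cB$, $\cH$, and $\cT$ are the only ones. They also conjectured that a non-Gorenstein perfect ideal of class $\cG(r)$ has $r=m-3$ or $r\le m-5$ if $n=2$, and $r\le m-4$ if $n\ge3$.

The closest predecessor of this paper is Hardesty's \cite{Har}. It determines the formats of perfect ideals of classes $\cT$ and $\cB$, and realizes the permissible \emph{boundary classes} $\cH(n-1,q)$ and $\cH(p,m-4)$. Non-Gorenstein ideals of class $\cG$ were constructed in \cite{CV14,CVW19,FH,Van}. Ferraro and Hardesty \cite{FH} verified the conjectured bounds on $r$ for trimmed Gorenstein ideals. Guerrieri, Ni, and Weyman \cite[Section 6.2]{GNW} gave a positive answer to the conjecture on $r$ by way of their classification of licci ideals in characteristic zero; we claim no novelty for the bounds in the cases that their work covers. For imperfect ideals, restrictions and examples appear in \cite{Av12,CV14}.

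We settle the question in all grades.

\begin{theorem}\label{main}
Let $(R,\fm,\Bbbk)$ be a regular local ring of dimension at least $3$, and let $m,n\ge1$. There is an ideal $I\subseteq\fm^2$ with $\pd_RR/I=3$ and format $(m,n)$, of a prescribed grade and class, if and only if these data appear in Table \ref{tab}. The table refers to the following conditions.
\begin{enumerate}[leftmargin=4em]
\item[(HS)] $(m,p,q)=(n+2,n+1,n)$.
\item[(H2)] $m\ge3$, \ $p\le\min\{m-1,n\}$, and $q\le\min\{m-3,n\}$.
\item[(H3)] $m\ge4$, \ $n\ge2$, \ $p\le\min\{m-1,n-1\}$, \ $q\le\min\{m-4,n\}$, and
\begin{enumerate}[label=(\alph*)]
\item $m+n+p+q$ is odd if $p=n-1$ or $q=m-4$;
\item $p=3$ if $m=4$;
\item $q=2$ if $(n,p)=(2,1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|l|}
\hline
grade & class & conditions\\
\hline
$3$ & $\cC(3)$ & $(m,n)=(3,1)$\\
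 & $\cT$ & $m=4$ and $n\ge3$ odd; \ or $m\ge5$ and $n\ge4$\\
 & $\cB$ & $m\ge5$ odd and $n=2$; \ or $m\ge6$ and $n\ge3$\\
 & $\cG(r)$, $r\ge2$ & $n=1$ and $r=m\ge5$ odd;\\
 & & or $n=2$, $m\ge6$, and either $r=m-3$ or $r\le m-5$;\\
 & & or $n\ge3$, $m\ge6$, and $r\le m-4$\\
 & $\cH(p,q)$ & (HS) with $n\ge2$; \ or (H3)\\
\hline
$2$ & $\cT$ & $m=3$ and $n\ge2$; \ or $m\ge4$ and $n\ge3$\\
 & $\cB$ & $(m,n)=(4,1)$; \ or $m\ge5$\\
 & $\cG(r)$, $r\ge2$ & $m\ge5$, and either $r\le m-3$ or $(r,n)=(m-2,1)$\\
 & $\cH(p,q)$ & (HS); \ or (H2)\\
\hline
$1$ & $\cH(0,0)$ & $m\ge3$\\
\hline
\end{tabular}
\medskip
\caption{The realizable grades, classes, and formats.}\label{tab}
\end{table}

By Cohen's structure theorem, this answers Avramov's question for all local rings of embedding codepth $3$. The grade $3$ rows prove all of \cite[7.4]{CVW20} in every characteristic, and they show that every value of $r$ allowed there occurs once $m\ge6$. For example, perfect ideals of format $(8,6)$ realize exactly $26$ classes $\cH(p,q)$: the hypersurface section $\cH(7,6)$, the five boundary classes of \cite{Har}, and the twenty classes with $p\le4$ and $q\le3$.

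There are two tools. The first is linkage, used as in \cite{AKM,CVW20,Har} but extended to ideals of grade $2$. The second compares $I$ with a Gorenstein ideal $J\supset I$, as in the trimming constructions of \cite{CVW19,FH,Van}. We show that $m-r$ can be read from a presentation of $J/I$, and that $I$ can be rebuilt around the same module with any other positive value of $r$. This produces ideals of class $\cG(r)$, and it also reduces the bounds on $r$ to statements about ideals with at most five generators.

Section 2 collects background and states the tools, whose proofs are in the Appendix. Sections 3, 4, 5, and 6 treat the classes $\cT$, $\cB$, $\cG$, and $\cH$, respectively. The proof of Theorem \ref{main} is completed at the end of Section 6.

\section{Background and Main Tools}

Throughout, $(R,\fm,\Bbbk)$ is a regular local ring, $I$ is a proper ideal, $F$ is the minimal free resolution of $R/I$, and $A=\Tor_\bullet^R(R/I,\Bbbk)$. Unless stated otherwise, $\pd_RR/I=3$. Ideals with $\pd_RR/I=2$ occur as auxiliary objects. They have format $(m,0)$, and we assign them the class $\cH(0,0)$ if $A_1A_1=0$.

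\begin{chunk}\label{classes}
By \cite[Theorem 2.1]{AKM} there are bases $\{e_i\}$, $\{f_i\}$, $\{g_i\}$ of $A_1$, $A_2$, $A_3$ whose nonzero products are, up to graded commutativity, those in one row below.
\begin{center}
\begin{tabular}{rll}
$\cC(3)$: & $e_1e_2=f_3$, $e_2e_3=f_1$, $e_3e_1=f_2$ & $e_if_i=g_1$ for $i\le3$\\
$\cT$: & $e_1e_2=f_3$, $e_2e_3=f_1$, $e_3e_1=f_2$ & \\
$\cB$: & $e_1e_2=f_3$ & $e_if_i=g_1$ for $i\le2$\\
$\cG(r)$: & & $e_if_i=g_1$ for $i\le r$\\
$\cH(p,q)$: & $e_{p+1}e_i=f_i$ for $i\le p$ & $e_{p+1}f_{p+j}=g_j$ for $j\le q$
\end{tabular}
\end{center}
We identify $\cG(0)$ with $\cH(0,0)$, the class of Golod ideals, and $\cG(1)$ with $\cH(0,1)$.
\end{chunk}

\begin{chunk}\label{sig}
The \emph{signature} of $e\in A_1$ is the pair of ranks of the maps $A_1\to A_2$ and $A_2\to A_3$ given by multiplication by $e$. The \emph{rank} of a linear functional $\gamma\colon A_3\to\Bbbk$ is the rank of the pairing $(e,f)\mapsto\gamma(ef)$ on $A_1\times A_2$. The following facts are read from \ref{classes}.
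\begin{enumerate}[label=(\alph*)]
\item In the classes $\cC(3)$, $\cT$, $\cB$, and $\cG(r)$, the only signature other than $(0,0)$ is $(2,1)$, $(2,0)$, $(1,1)$, and $(0,1)$, respectively.
\item In class $\cH(p,q)$, let $E\subset A_1$ be the hyperplane spanned by the $e_i$ with $i\ne p+1$. Then $E\cdot E=0$, elements of $E$ have signature $(0,0)$ or $(1,0)$, and all other elements have signature $(p,q)$.
\item Hence, if all nonzero elements of some two-dimensional subspace of $A_1$ have signature $(2,0)$, the class is $\cT$. If they all have signature $(1,1)$, the class is $\cB$.
\item A functional of rank $2$ exists only in the classes $\cB$ and $\cG(2)$. A functional of rank $1$ exists only in the classes $\cH(p,q)$ with $q\ge1$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{square}
If $I$ contains an element $x\in\fm\setminus\fm^2$, then $A\cong\bigwedge(x)\otimes\Tor^{R/(x)}_\bullet(R/I,\Bbbk)$. So the format is $(n+2,n)$, the class of $x$ has signature $(n+1,n)$, and $I$ is of class $\cC(3)$ or satisfies (HS). In all other cases $I\subseteq\fm^2$ holds automatically.
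\end{chunk}

\begin{chunk}\label{known}
We use the following known restrictions.
\begin{enumerate}[label=(\alph*)]
\item One has $m\ge3$, and ideals of grade $1$ are of class $\cH(0,0)$ \cite[Theorem 3.1, Lemma 3.5]{Av12}. Class $\cC(3)$ consists of the complete intersections. The other ideals of grade $3$ with $n=1$ are of class $\cG(m)$ with $m\ge5$ odd \cite[1.4]{Av12}.
\item Every ideal of class $\cH(p,q)$ satisfies (HS) or (H2) \cite[Theorem 3.1, Corollary 3.3]{Av12}.
\item Every grade $3$ ideal of class $\cH(p,q)$ satisfies (HS) with $n\ge2$ or (H3) \cite[Theorems 1.1 and 4.1, Proposition 4.4]{CVW20}.
\item Grade $3$ ideals of classes $\cT$ and $\cB$ have formats as in Table \ref{tab}; see \cite[Theorems 3.2 and 4.1]{Har} or \cite[Section 7]{CVW20}.
\item A grade $3$ ideal of class $\cG(r)$ with $r\ge2$ and $n\ge2$ has $m\ge6$ \cite[Theorems 4.1 and 4.5]{CVW20}.
\end{enumerate}
\end{chunk}

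By an \emph{extension} of $R$ we mean a ring $R[X_1,\dots,X_N]_{(\fm,X_1,\dots,X_N)}$. We are free to adjoin variables and to cut the dimension down to $3$, by the next lemma.

\begin{lemma}\label{change}
\begin{enumerate}[label=(\alph*)]
\item The grade, format, and class of $I$ are shared by an ideal in a regular local ring of dimension $3$.
\item If $\dim R\ge3$, then the grade, format, and class of an ideal $I$ in an extension of $R$ are shared by the image of $I$ under a suitable substitution $X_i\mapsto a_i\in\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factoring out an element of $\fm\setminus\fm^2$ that is regular on $R/I$ preserves $A$ and the grade. For (a), do this $\dim R-3$ times.

For (b), by induction it suffices to treat $S=R[X]_{(\fm,X)}$. The associated primes of $S/I$ have height at most $3$, so the only one that can contain $\fm$ is $\fm S$. Choose $a\in\fm$ outside all the others. No element $X-a^j$ with $j\ge1$ lies in $\fm S$, and each of the other associated primes contains at most one of these elements. Hence some $X-a^j$ is regular on $S/I$, and $S/(X-a^j)=R$.
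\end{proof}

Call an ideal $I$ \emph{linkable} if $\grade I\ge2$, $\pd_RR/I\le3$, and $I_\fp$ is generated by three elements for every prime $\fp$ of height $2$. Every perfect ideal of grade $3$ is linkable. We now state the three tools. In grade $3$, the first consists of links of the kind studied in \cite[Section 3]{CVW20} and \cite[Section 2]{Har}.

\begin{theorem}\label{link}
Let $I$ be linkable of format $(m,n)$ with $n\ge0$. Under each hypothesis below, an extension of $R$ contains a linkable ideal of the same grade as $I$ with the indicated class and format. The elements $e,e',e''\in A_1$ are required to be linearly independent.
\begin{center}
\begin{tabular}{rlcc}
 & hypothesis & class & format\\
(i) & none & $\cT$ & $(n+3,m)$\\
(ii) & $e$ has signature $(s,t)$ & $\cH(t+2,s)$ & $(n+3,m-1)$\\
(iii) & $e,e'$ have signatures $(s,t),(0,0)$, and $m\ge3$ & $\cH(t+1,s)$ & $(n+3,m-2)$\\
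(iv) & $e,e',e''$ have signatures $(s,0),(0,0),(0,0)$, and $s\ge2$ & $\cH(0,s)$ & $(n+3,m-3)$\\
(v) & $I$ is of class $\cH(0,0)$, $n=0$, and $m\ge4$ & $\cH(0,0)$ & $(3,m-3)$\\
(vi) & $I$ is of class $\cT$ & $\cB$ & $(n+2,m-2)$\\
(vii) & $I$ is of class $\cB$ & $\cT$ & $(n+2,m-2)$\\
(viii) & $I$ is of class $\cG(2)$ & $\cT$ & $(n+3,m-2)$
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{build}
Let $r\ge0$.
\begin{enumerate}[label=(\roman*)]
\item Let $L\subset R$ be linkable of format $(\kappa,\nu)$ with $\nu\ge0$. Assume either that $\kappa+r\ge6$, or that $\kappa+r\in\{4,5\}$ and $\Tor_1^R(R/L,\Bbbk)$ contains $4-r$ linearly independent elements whose pairwise products vanish. Then an extension of $R$ contains a linkable ideal of the same grade as $L$, of class $\cG(r)$ and format $(\kappa+r,\nu+1)$.
\item If $L\subset R$ has grade $3$ and format $(\kappa-1,2)$, and $\kappa+r\ge7$, then an extension of $R$ contains a grade $3$ ideal of class $\cG(r)$ and format $(\kappa+r,2)$.
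\item An extension of $R$ contains a grade $3$ ideal of class $\cH(0,0)$ and format $(6,2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{shift}
Assume $\dim R=3$. Let $I$ be an ideal of format $(m,n)$ such that $R/I$ is not Gorenstein and $A_3$ has a functional of rank $r\ge1$. Set $\kappa=m-r$. Then $\kappa\ge1$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every prime $\fp\supseteq I$ of height $2$, the ideal $I_\fp$ is generated by $\kappa$ elements.
\item For every $r'\ge1$, an extension of $R$ contains an ideal of the same grade as $I$ and of format $(\kappa+r',n)$ that has a functional of rank $r'$.
\end{enumerate}
\end{theorem}

For the rest of the paper fix $R$. We say that a grade, class, and format are \emph{realized} if they belong to a linkable ideal in some extension of $R$.

\begin{chunk}\label{start}
The following standard ideals start the constructions.
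\begin{enumerate}[label=(\alph*)]
\item For odd $m\ge3$, the submaximal Pfaffians of a generic alternating $m\times m$ matrix generate a grade $3$ Gorenstein ideal of format $(m,1)$. Its class is $\cG(m)$ if $m\ge5$.
\item For $m\ge2$, let $P_m$ be the ideal of maximal minors of a generic $m\times(m-1)$ matrix. It has grade $2$ and format $(m,0)$. It is prime, hence linkable. For $m\ge3$ its class is $\cH(0,0)$, because its generators have degree $m-1$ and its relations have degree $m$.
\item Let $X,Y$ be new variables. The ideal $(X^2)+P_{n+1}$ for $n\ge2$ has grade $3$, and $(X^2)+YP_{n+1}$ for $n\ge1$ has grade $2$. Both have format $(n+2,n)$, and the class of $X^2$ has signature $(n+1,n)$. Both therefore satisfy (HS).
\end{enumerate}
\end{chunk}

The first of the next two lemmas is well known; see \cite{Av81} and \cite[Section 2]{Har}.

\begin{lemma}\label{aci}
In grade $3$ and format $(4,n)$, class $\cH(3,2)$ is realized for $n=2$, class $\cT$ for odd $n\ge3$, and class $\cH(3,0)$ for even $n\ge4$.
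\end{lemma}

\begin{proof}
For $n=2$ use \ref{start}(c). For odd $n$ apply Theorem \ref{link}(i) to a Gorenstein ideal of format $(n,1)$. For even $n\ge4$ apply Theorem \ref{link}(ii) to one of format $(n+1,1)$, where nonzero elements have signature $(0,1)$.
\end{proof}

\begin{lemma}\label{golod}
Class $\cH(0,0)$ is realized in grade $3$ for all $m\ge5$ and $n\ge2$, and in grade $2$ for all $m\ge3$ and $n\ge0$.
\end{lemma}

\begin{proof}
If $L$ is linkable of format $(m,n-1)$ with $m\ge4$, and products of degree one elements vanish in its Tor algebra, then Theorem \ref{build}(i) with $r=0$ realizes $\cH(0,0)$ in format $(m,n)$ and in the same grade.

In grade $3$, it thus suffices to treat $n=2$. For odd $m$ take $L$ Gorenstein. For $m=6$ use Theorem \ref{build}(iii). For even $m\ge8$ apply Theorem \ref{build}(ii) with $r=0$ to the ideal of format $(m-1,2)$ just obtained.

In grade $2$, the case $m\ge4$ follows by induction on $n$, starting from $P_m$. Format $(3,0)$ is realized by $P_3$, and format $(3,n)$ for $n\ge1$ by applying Theorem \ref{link}(v) to $P_{n+3}$.
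\end{proof}

\section{Class $\cT$}

We begin with the restriction needed in grade $2$. The inequality $n\ge2$ is in \cite[Theorem 3.1]{Av12}.

\begin{proposition}\label{Tbound}
If $I$ is of class $\cT$, then $n\ge2$, and $n=2$ implies $m=3$.
\end{proposition}

\begin{proof}
By \ref{known}(a), $\grade I\ge2$. By prime avoidance we can lift $e_1,e_2,e_3$ to $\varepsilon_1,\varepsilon_2,\varepsilon_3\in F_1$ so that the elements $x_i=d_1(\varepsilon_i)$ generate an ideal $(x)$ of grade at least $2$. Let $K$ be the Koszul complex on $x$. The DG algebra map $K\to F$ identifies $K_1$ and $K_2$ with direct summands of $F_1$ and $F_2$; write $F_2=K_2\oplus F'$. Identify $K_1$ and $K_2$ with $R^3$, so that $K_3\to K_2$ sends the generator to the vector $x$ and $K_2\to K_1$ is, up to sign, the cross product with $x$.

Let $g_1,\dots,g_n$ now denote a basis of $F_3$. Write $\varepsilon_1\varepsilon_2\varepsilon_3=\sum a_ig_i$ and $d_3(g_i)=(\xi_i,\eta_i)\in K_2\oplus F'$. Then $a_i\in\fm$, and
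\[
\textstyle\sum a_i\xi_i=x,\qquad\sum a_i\eta_i=0.
\]
So $(a_1,\dots,a_n)\supseteq(x)$ has grade at least $2$, which gives $n\ge2$.

Let $n=2$. Then $a_1,a_2$ is a regular sequence, so $\eta_1=a_2c$ and $\eta_2=-a_1c$ for some $c\in F'$. From $d_2d_3(g_1)=0$ and $x\times\xi_1=a_2\,\xi_2\times\xi_1$ we get $d_2(c)=\pm\,\xi_1\times\xi_2\in K_1$. Thus every $2\times2$ minor of $d_3$ lies in the ideal generated by the coordinates of $c$, and $c$ lies in the kernel of the map $d'\colon F'\to F_1/K_1$ induced by $d_2$.

Suppose $m\ge4$. The map $d'$ is an $(m-3)\times(m-2)$ matrix with entries in $\fm$, and its cokernel $I/(x)$ is annihilated by $(x)$. So its maximal minors generate an ideal of grade exactly $2$, and by the Hilbert--Burch theorem its kernel is generated by the vector of signed maximal minors. Therefore $\grade I_2(d_3)\le2$. This contradicts the acyclicity criterion \cite{BE73}.
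\end{proof}

\begin{theorem}\label{thmT}
Class $\cT$ is realized precisely in the grades and formats of Table \ref{tab}, and it occurs in no others.
\end{theorem}

\begin{proof}
The restrictions are \ref{known}(a,d) and Proposition \ref{Tbound}. By \ref{start} and Lemmas \ref{aci} and \ref{golod}, there are linkable ideals of the following formats $(m',n')$.
\begin{itemize}
\item In grade $3$: $m'\ge3$ odd and $n'=1$; or $m'\ge4$ and $n'\ge2$.
\item In grade $2$: $m'\ge2$ and $n'=0$; or $m'\ge3$ and $n'\ge1$.
\end{itemize}
Theorem \ref{link}(i) realizes class $\cT$ in the formats $(n'+3,m')$, and these are the formats in the table.
\end{proof}

\section{Class $\cB$}

\begin{proposition}\label{four}
If $I$ has grade $2$, is of class $\cB$ or $\cG(2)$, and has $m\le4$, then $I$ is of class $\cB$ and format $(4,1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{change}(a) we may assume $\dim R=3$. There is a functional of rank $2$, so by Theorem \ref{shift}(i) the localizations of $I$ at primes of height $2$ are generated by $m-2$ elements. Hence $m=4$ by Krull's height theorem, and $I$ is linkable. Theorem \ref{link}(vii,viii) yields an ideal of class $\cT$. Its format is $(n+2,2)$ if $I$ is of class $\cB$, and $(n+3,2)$ if $I$ is of class $\cG(2)$. By Proposition \ref{Tbound} this format is $(3,2)$. Since $n\ge1$, the claim follows.
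\end{proof}

\begin{theorem}\label{thmB}
Class $\cB$ is realized precisely in the grades and formats of Table \ref{tab}, and it occurs in no others.
\end{theorem}

\begin{proof}
The restrictions are \ref{known}(a,d) and Proposition \ref{four}. Theorem \ref{link}(vi) turns an ideal of class $\cT$ and format $(m',n')$ into one of class $\cB$ and format $(n'+2,m'-2)$. In each grade, this substitution carries the formats listed for $\cT$ onto those listed for $\cB$.
\end{proof}

\section{Class $\cG$}

\begin{theorem}\label{thmG}
For $r\ge2$, class $\cG(r)$ is realized precisely in the grades and formats of Table \ref{tab}, and it occurs in no others. Class $\cG(1)=\cH(0,1)$ is realized in grade $3$ if $m\ge6$ and $n\ge2$, or if $m=5$ and $n\ge3$ is odd. It is realized in grade $2$ if $m\ge4$ and $n\ge1$.
\end{theorem}

\begin{proof}
The Gorenstein case is covered by \ref{known}(a) and \ref{start}(a), so we exclude it. Set $\kappa=m-r$.

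First we prove the restrictions. Let $I$ be of class $\cG(r)$ with $r\ge2$. We may assume $\dim R=3$, and Theorem \ref{shift} applies.

Let $I$ have grade $3$. Then $n\ge2$, and $m\ge6$ by \ref{known}(e). Suppose $\kappa\le3$. Theorem \ref{shift}(ii) with $r'=2$ gives a grade $3$ ideal of format $(\kappa+2,n)$, which is of class $\cB$ or $\cG(2)$ by \ref{sig}(d). It has at most five generators, so by \ref{known}(d,e) its format is $(5,2)$. Thus $\kappa=3$ and $n=2$.

Suppose next that $\kappa=4$ and $n=2$. Taking $r'=1$ gives a grade $3$ ideal of format $(5,2)$ and of class $\cH(p,q)$ with $q\ge1$. It must satisfy (H3). The bounds in (H3) give $q=1$ and $p\le1$, then (a) gives $p=1$, and this violates (c). So $(\kappa,n)\ne(4,2)$, which completes the restrictions in grade $3$.

Let $I$ have grade $2$. Theorem \ref{shift}(i) gives $\kappa\ge2$, and Proposition \ref{four} gives $m\ge5$. If $\kappa=2$, then taking $r'=2$ gives a grade $2$ ideal of class $\cB$ or $\cG(2)$ and format $(4,n)$. So $n=1$ by Proposition \ref{four}.

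Now we construct the ideals, for $r\ge1$. In grade $3$ with $m\ge6$ there are three cases.
\begin{itemize}
\item If $n=2$ and $\kappa\ge3$ is odd, apply Theorem \ref{build}(i) to a Gorenstein ideal of format $(\kappa,1)$.
\item If $n=2$ and $\kappa\ge6$ is even, apply Theorem \ref{build}(ii) to an ideal of format $(\kappa-1,2)$ from Lemma \ref{golod}.
\item If $n\ge3$ and $\kappa\ge4$, apply Theorem \ref{build}(i) to an ideal of format $(\kappa,n-1)$ from Lemma \ref{aci} or \ref{golod}.
\end{itemize}
For $r=1$, $m=5$, and odd $n\ge3$, apply Theorem \ref{build}(i) to the ideal of format $(4,n-1)$ from Lemma \ref{aci}. Its class is $\cH(3,2)$ or $\cH(3,0)$, so $e_1,e_2,e_3$ have pairwise products zero.

In grade $2$ with $\kappa\ge3$, apply Theorem \ref{build}(i) to an ideal of class $\cH(0,0)$ and format $(\kappa,n-1)$ from Lemma \ref{golod}. If $\kappa=2$, $n=1$, and $r\ge3$, apply it to $P_2$; for $r=3$ the hypothesis on products concerns a single element and is vacuous.
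\end{proof}

\section{Class $\cH$}

The induction below extends the one used for boundary classes in \cite[Section 5]{Har}, and the exceptional cases are handled by links as they are there. The additional input is the realization of $\cH(0,0)$ and $\cH(0,1)$ in all their formats.

\begin{theorem}\label{thmH}
Every tuple $(m,n,p,q)$ satisfying (H3) is realized in grade $3$. Every tuple satisfying (H2), with $n\ge0$, is realized in grade $2$.
\end{theorem}

\begin{proof}
We use induction on $p+q$. For a fixed value of $p+q$, we treat the tuples with $p>0$ before the one with $p=0$. The cases $(p,q)=(0,0)$ and $(0,1)$ are Lemma \ref{golod} and Theorem \ref{thmG}. To every other tuple we assign an earlier one, its \emph{source}.
\begin{center}
\begin{tabular}{lcc}
case & source $(m',n',p',q')$ & part of Theorem \ref{link}\\
$p\ge2$ & $(n+1,\,m-3,\,q,\,p-2)$ & (ii)\\
$p=1$ & $(n+2,\,m-3,\,q,\,0)$ & (iii)\\
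$p=0$, $q\ge2$ & $(n+3,\,m-3,\,q,\,0)$ & (iv)
\end{tabular}
\end{center}
If the source is realized, then the indicated part of Theorem \ref{link} realizes $(m,n,p,q)$. Indeed, take $e=e_{p'+1}$, which has signature $(p',q')$. In the second and third rows take $e'=e_{p'+2}$, and in the third take $e''=e_{p'+3}$. These elements exist because $p'=q\le n$, and they have signature $(0,0)$.

In all three rows one has
\[
n'-p'=m-3-q,\qquad m'-3-q'=n-p,\qquad m'+n'+p'+q'\equiv m+n+p+q\pmod 2,
\]
as well as $p'\le m'-1$ and $q'\le n'$. If the tuple satisfies (H2), then $m'\ge3$ and $n'\ge0$, so the source satisfies (H2). This finishes grade $2$.

If the tuple satisfies (H3), then $m'\ge4$, and the source satisfies the upper bounds and condition (a) of (H3). So it satisfies (H3) unless $n'=1$ or it violates (b) or (c). The case $n'=1$ means $m=4$, which is Lemma \ref{aci}. The source violates (b) only if $m'=4$ and $q\ne3$; this leaves $(n,p)=(3,2)$ with $q\le2$, and $(n,p,q)=(2,1,2)$. It violates (c) only if $m=5$, $q=1$, and $1\le p\le3$. In each of these cases (a) fixes the parity of the remaining parameter, and we obtain the following list.
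\begin{center}
\begin{tabular}{lllll}
class & format & obtained from & signatures & part\\
$\cH(1,2)$ & $(m,2)$, $m\ge6$ even & $\cT$, $(4,m-3)$ & $(2,0),(0,0)$ & (iii)\\
$\cH(2,0)$ & $(m,3)$, $m\ge6$ even & $\cT$, $(4,m-3)$ & $(0,0)$ & (ii)\\
$\cH(2,2)$ & $(m,3)$, $m\ge6$ even & $\cT$, $(4,m-3)$ & $(2,0)$ & (ii)\\
$\cH(2,1)$ & $(m,3)$, $m\ge5$ odd & $\cH(3,2)$ or $\cH(3,0)$, $(4,m-3)$ & $(1,0)$ & (ii)\\
$\cH(1,1)$ & $(5,n)$, $n\ge4$ even & $\cH(1,2)$, $(n+2,2)$ & $(1,0),(0,0)$ & (iii)\\
$\cH(2,1)$ & $(5,n)$, $n\ge5$ odd & $\cH(1,2)$, $(n+1,2)$ & $(1,0)$ & (ii)\\
$\cH(3,1)$ & $(5,n)$, $n\ge4$ even & $\cB$, $(n+1,2)$ & $(1,1)$ & (ii)
\end{tabular}
\end{center}
The ideals in the third column come from Lemma \ref{aci}, Theorem \ref{thmB}, and the first row. Elements with the stated signatures are among the basis elements in \ref{classes}. So Theorem \ref{link} realizes every row.
\end{proof}

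\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by \ref{known} and Theorems \ref{thmT}, \ref{thmB}, and \ref{thmG}. Conversely, every entry of Table \ref{tab} belongs to an ideal in an extension of $R$. For $\cC(3)$ take $(X^2,Y^2,Z^2)$, and for (HS) use \ref{start}(c). The other entries of grades $2$ and $3$ are given by Theorems \ref{thmT}, \ref{thmB}, \ref{thmG}, and \ref{thmH}. For grade $1$, multiply a grade $2$ ideal of format $(m,n)$ from Lemma \ref{golod} by a new variable, and use \ref{known}(a).

Lemma \ref{change}(b) now gives ideals in $R$. They lie in $\fm^2$, by construction for $\cC(3)$ and (HS) and by \ref{square} otherwise.
\end{proof}

\appendix
\section{Links and Gorenstein Overideals---Proofs}

\subsection*{Links}
In grade $3$ the next lemma describes the mapping cone resolution of a linked ideal \cite{PS74,AKM}. In grade $2$ the same cone is acyclic, although the three elements used are not a regular sequence. This is related to the duality for almost complete intersections in \cite{vSW}.

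\begin{lemma}\label{cone}
Let $I$ be linkable, and let $y_1,y_2,y_3\in A_1$ satisfy $y_1y_2y_3=0$. Let $\Lambda$ be the exterior $\Bbbk$-algebra on $u_1,u_2,u_3$. Let $N$ and $C$ be the kernel and cokernel, as $\Lambda$-modules, of the algebra map $\Lambda\to A$ with $u_i\mapsto y_i$. Then an extension $S$ of $R$ contains a linkable ideal $J$ of the same grade as $I$, with elements $x_1,x_2,x_3\in J$, such that
\[
\Tor_i^S(S/J,\Bbbk)\cong N_{3-i}^*\oplus C_{4-i}^*
\]
as $\Lambda$-modules. On the left, $u_j$ acts as multiplication by the class of $x_j$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_m$ be a basis of $F_1$, and let $\tilde y_i\in F_1$ lift $y_i$. Adjoin variables $t_{ij}$ to get $S$, and write $I$ and $F$ also for their extensions to $S$. Put $\varepsilon_i=\tilde y_i+\sum_jt_{ij}b_j$ and $x_i=d_1(\varepsilon_i)$.

We claim that $(x)_\fq=I_\fq$ for every prime $\fq$ of $S$ of height at most $2$. Let $\fp=\fq\cap R$, and let $\ell$ be the minimal number of generators of $I_\fp$. Either $\ell=1$, or $\hgt\fp=2$ and $\ell\le3$. In the fiber over $\fp$, the $x_i$ are three generic vectors in a space of dimension $\ell$, so they fail to span in codimension $4-\ell$. Since $\hgt\fp+4-\ell\ge3$, the claim follows.

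Let $K$ be the Koszul complex on $x$, and let $\phi\colon K\to F$ be the DG algebra map defined by the $\varepsilon_i$. Let $D$ be the cone of the $K$-linear map $\Sigma^3F^*\to\Sigma^3K^*\cong K$. Thus $D_i=K_{3-i}^*\oplus F_{4-i}^*$, and $D\cong\Sigma^4\operatorname{cone}(\phi)^*$. Because $\phi_0$ is bijective, $D$ is homotopy equivalent to a free complex in degrees $0$ to $3$.

Let $\hgt\fq\le2$. If $\fq\not\supseteq I$, then $K_\fq$, $F_\fq$, and $D_\fq$ are exact. Otherwise $S_\fq$ has dimension $2$ and $(x)_\fq=I_\fq$ has grade $2$. The homology of $\operatorname{cone}(\phi)_\fq$ is then the finite length module $H_1(K)_\fq$, placed in degree $2$. As $\Ext^i_{S_\fq}(H_1(K)_\fq,S_\fq)=0$ for $i\ne2$, the complex $D_\fq$ has homology only in degree $0$. By the acyclicity lemma \cite{PS73}, $D$ is a resolution of a module $S/J$ that fits in an exact sequence
\[
\Ext^3_S(S/I,S)\longrightarrow S/(x)\longrightarrow S/J\longrightarrow0.
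\]
The first term vanishes at primes of height at most $2$, so $J$ agrees with $I$ at those primes. Also $J\ne S$, because $y_1y_2y_3=0$. Hence $J$ is linkable and has the same grade as $I$.

The complex $D\otimes\Bbbk$ is the cone of a map of $\Lambda$-modules with zero differentials, namely the dual of $\Lambda\to A$. Its homology is therefore the stated direct sum of $\Lambda$-modules. Finally, the action of the $j$th generator of $K_1$ on $D$ is a null-homotopy for multiplication by $x_j$. Two such homotopies on a free resolution differ by a boundary, so they induce the same map on $\Tor^S_\bullet(S/J,\Bbbk)$. On a DG algebra resolution one of them is multiplication by a lift of $x_j$. This identifies the action of $u_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{link}]
Apply Lemma \ref{cone}, and regard each $u\in\Lambda_1$ as an element of $\Tor_1^S(S/J,\Bbbk)$. The format of $J$ is $(n+\dim N_2,\ \dim C_1)$, and the signature of $u$ is
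\[
\bigl(\rank(u\colon N_1\to N_2)+\rank(u\colon C_2\to C_3),\ \ \rank(u\colon C_1\to C_2)\bigr).
\]
The product $u_iu_j$ in the Tor algebra of $J$ is, up to sign, the functional on $N_1$ given by multiplication by $u_iu_j$ into $\Lambda_3$. In each case below the format is immediate from these formulas, and its second entry is positive. We identify the class using \ref{sig}.

(i) Take $y=(0,0,0)$. Then $N_1=\Lambda_1$, $N_2=\Lambda_2$, and every nonzero $u$ has signature $(2,0)$. The class is $\cT$.

(ii) Take $y=(e,0,0)$. Then $N_1=\langle u_2,u_3\rangle$, $N_2=\Lambda_2$, and $u_1$ has signature $(t+2,s)$. This excludes $\cB$ and $\cG$. The products $u_1u_2$ and $u_1u_3$ are independent while $u_2u_3=0$, which excludes $\cT$ and $\cC(3)$. By \ref{sig}(b) the class is $\cH(t+2,s)$.

(iii) Take $y=(e,e',0)$. Then $N_1=\langle u_3\rangle$ and $N_2=\Lambda_2$. The signatures of $u_1$ and $u_2$ are $(t+1,s)$ and $(1,0)$, and the latter occurs only in class $\cH$. Since $u_1u_2\ne0$, one of these elements lies outside the hyperplane $E$. If $u_1\notin E$, the class is $\cH(t+1,s)$. If $u_1\in E$, then $s=t=0$ and $u_2\notin E$, so the class is $\cH(1,0)=\cH(t+1,s)$.

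(iv) Take $y=(e,e',e'')$. Then $N_1=0$, $N_2=\Lambda_2$, and $u_1$ has signature $(0,s)$. As $s\ge2$, the class is $\cH(0,s)$.

(v) Take $y_1,y_2,y_3$ linearly independent. Then $N_1=0$, $N_2=\Lambda_2$, and $C_3=0$. So the $u_i$ span $\Tor_1^S(S/J,\Bbbk)$, and they all have signature $(0,0)$.

(vi)--(viii) Take $y=(e_1,e_2,0)$ with $e_1,e_2$ as in \ref{classes}. Then $N_1=\langle u_3\rangle$. The dimension of $N_2$ is $2$ in (vi) and (vii), and $3$ in (viii). Let $0\ne u\in\langle u_1,u_2\rangle$. The map $u\colon N_1\to N_2$ has rank $1$. The maps $u\colon C_1\to C_2$ and $u\colon C_2\to C_3$ have ranks $1$ and $0$ in (vi), and ranks $0$ and $1$ in (vii) and (viii). So $u$ has signature $(1,1)$ in (vi) and $(2,0)$ in the other two cases. Now apply \ref{sig}(c).
\end{proof}

\subsection*{Gorenstein overideals}
We use the structure theorem \cite[Theorems 2.1 and 4.1]{BE77}. If $J$ is a grade $3$ Gorenstein ideal, then $R/J$ has a minimal free resolution
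\begin{equation}\label{BE}
0\longrightarrow R\longrightarrow G^*\xrightarrow{\ \psi\ }G\xrightarrow{\ \pi\ }R
\end{equation}
with $G$ of odd rank and $\psi$ alternating, in which the outer maps are given by the signed submaximal Pfaffians of $\psi$. Conversely, \eqref{BE} is a resolution whenever these Pfaffians generate an ideal of grade at least $3$. In $A'=\Tor^R_\bullet(R/J,\Bbbk)$, the product $A'_1\times A'_2\to A'_3\cong\Bbbk$ is the evaluation pairing of $G\otimes\Bbbk$ with $G^*\otimes\Bbbk$.

\begin{lemma}\label{count}
Let $J$ be as above, let $I\subseteq J$ be minimally generated by $m$ elements, and set $M=J/I$. Suppose $G=V\oplus U$, where $\pi(U)\subseteq I$ and $V\to M$ is a minimal free cover, with kernel $Z$. Let $\alpha\colon V^*\to V$ be the corresponding diagonal block of $\psi$, and let $r$ be the rank of the functional $A_3\to A_3'$. Then $\alpha(V^*)\subseteq Z$. Moreover, $\psi$ induces a map
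\[
\theta\colon U^*\otimes\Bbbk\longrightarrow\bigl(Z/\alpha(V^*)\bigr)\otimes\Bbbk
\]
with $\dim\ker\theta=r$, and $Z/\alpha(V^*)$ is minimally generated by $m-r$ elements. If $A_3\to A_3'$ is onto, then $\dim A_3=1+\dim\Tor_3^R(M,\Bbbk)$.
\end{lemma}

\begin{proof}
The sequence $0\to I\to J\to M\to0$ gives an exact sequence
\begin{multline}\label{les}
0\to\Tor_3^R(M,\Bbbk)\to A_3\to A_3'\to\Tor_2^R(M,\Bbbk)\to A_2\to A_2'\\
\xrightarrow{\ \theta_0\ }Z\otimes\Bbbk\to A_1\to A_1'\to M\otimes\Bbbk\to0 ,
\end{multline}
which proves the last assertion. The projection $G\to V$ lifts $J\to M$. So its composite with $\psi$ has image in $Z$, and this composite induces $\theta_0$. The map $\theta$ is obtained from $\theta_0$ by factoring out $V^*\otimes\Bbbk$ and its image.

The image of $A_1$ in $A'_1$ is $U\otimes\Bbbk$, and the image of $A_2$ in $A_2'$ is $\ker\theta_0$. Since $A\to A'$ is an algebra map, $r$ is the rank of the evaluation pairing between these two subspaces. This is the dimension of the projection of $\ker\theta_0$ to $U^*\otimes\Bbbk$, and that projection is $\ker\theta$. Finally,
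\[
m=\rank U+\dim\coker\theta_0=\rank U+\dim\coker\theta=r+\dim\bigl(Z/\alpha(V^*)\bigr)\otimes\Bbbk.\qedhere
\]
\end{proof}

We now reverse this process.

\begin{chunk}\label{setup}
Let $M\ne0$ be a finitely generated $R$-module with $\pd_RM\le3$ that vanishes at primes of height at most $1$ and is cyclic at primes of height $2$. Let $V\to M$ be a minimal free cover of rank $v$, with kernel $Z$. Let $\alpha\colon V^*\to V$ be alternating with image in $Z$, and let $c_1,\dots,c_\kappa\in Z$ lift a minimal generating set of $Z/\alpha(V^*)$. One has $\kappa\ge1$, since the cokernel of a square matrix with entries in $\fm$ has a prime of height at most $1$ in its support.

Choose integers $0\le u\le\kappa$ and $r\ge0$ such that $w=u+r$ satisfies
\[
w\ge\min\{\kappa,v\}\qquad\text{and}\qquad v+w\text{ is odd}.
\]
Adjoin variables $t_{ij}$ and the entries of a generic alternating $w\times w$ matrix $z$ to get an extension $S$. Let $c'$ be the $v\times w$ matrix with columns
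\[
c_i'=c_i+\textstyle\sum_jt_{ij}c_j\quad(1\le i\le u),\qquad c_i'=\sum_jt_{ij}c_j\quad(u<i\le w).
\]
Set $U=S^w$ and $G=(V\otimes S)\oplus U$. Let $J$ be the ideal of submaximal Pfaffians of
\[
\psi=\begin{pmatrix}\alpha&c'\\-c'^{\,\mathsf T}&z\end{pmatrix}.
\]
\end{chunk}

\begin{lemma}\label{rebuild}
In the setting of \ref{setup}, $J$ is Gorenstein of grade $3$. It contains an ideal $I$ with $J/I\cong M\otimes S$ and $\pd_SS/I\le3$ that has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $I$ is minimally generated by $\kappa+r$ elements, and the functional $A_3\to A_3'$ has rank $r$.
\item $I_\fq=(\Ann_RM)S_\fq$ for all primes $\fq$ of height at most $2$. In particular, $\grade I=\min\{3,\grade M\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zero set of $J$ is the locus where $\psi$ has corank at least $3$. It suffices to show that, for each prime $\fp$ of $R$ with $\hgt\fp\le2$, this locus has codimension at least $3-\hgt\fp$ in the affine space over $k(\fp)$ with coordinates $t,z$.

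Work over $k(\fp)$. Let $\rho$ be the corank of $\alpha$. Then $\rho\equiv v\pmod2$, so $w-\rho$ is odd. Let $Y$ be the span of the $c_j$ in $\coker\alpha$. We have $\dim Y\le\min\{\kappa,v\}\le w$ and $(\coker\alpha)/Y=M\otimes k(\fp)$. The columns of $c'$ give $w$ generic vectors of $Y$.

Fix a value of $t$ in an extension field, and let $\epsilon$ be the dimension of the cokernel of $(\alpha\ \ c')$. Use simultaneous row and column operations to split off the nondegenerate part of $\alpha$, and then a nondegenerate block of size $2(\rho-\epsilon)$ that pairs the radical of $\alpha$ with part of $U^*$. What remains is a zero block of size $\epsilon$ and an alternating block of size $w-\rho+\epsilon$. The latter is the restriction of $z$ to a subspace plus a constant matrix, so it is generic. Consequently, the condition that $\psi$ have corank at least $3$ has codimension at least $3$ in the variables $z$ if $\epsilon=0$, and codimension at least $1$ if $\epsilon=1$.

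Suppose $M_\fp=0$. Then $\rho=\dim Y\le w$, so $w\ge\rho+1$ by parity. The locus $\epsilon\ge j$ has codimension at least $j(w-\rho+j)$ in the variables $t$. This is at least $2$ for $j=1$ and at least $6$ for $j=2$. So the total codimension is at least $3$ in all cases. Suppose $M_\fp\ne0$. Then $\hgt\fp=2$ and $\epsilon=1$ for general $t$, so the codimension is at least $1$.

Thus $J$ is Gorenstein of grade $3$, and $J\cong\coker\psi$. The columns of $\alpha$ and $c'$ lie in $Z\otimes S$. Hence the map $G\to M\otimes S$ that extends the cover and kills $U$ induces a surjection $J\to M\otimes S$. Let $I$ be its kernel. Then $\pd_SS/I\le3$, and (b) holds because $J_\fq=S_\fq$ when $\hgt\fq\le2$. In Lemma \ref{count}, the map $\theta$ sends the first $u$ basis vectors to the independent classes of $c_1,\dots,c_u$ and the other $r$ to zero. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
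By \ref{known}(a), $\grade I\ge2$. As $\dim R=3$, the functor $\Tor_3^R(-,\Bbbk)$ is the socle functor. Extend the given functional on the socle of $R/I$ to a map from $R/I$ into the injective hull of $\Bbbk$. Its image is $R/J$ for an $\fm$-primary Gorenstein ideal $J\supseteq I$, and the induced map $A_3\to A_3'\cong\Bbbk$ is the given functional. The module $M=J/I$ is nonzero, since $R/I$ is not Gorenstein, and $M_\fp=R_\fp/I_\fp$ for $\fp\ne\fm$.

Choose elements of $I$ that give a basis of the image of $I$ in $J/\fm J$, and lift them to $G$. The lifts span a free summand $U$; let $V$ be a complement. Lemma \ref{count} applies. It shows that $Z/\alpha(V^*)$ is minimally generated by $\kappa=m-r$ elements and that $\dim\Tor_3^R(M,\Bbbk)=n-1$. We are thus in the setting of \ref{setup}, and $\kappa\ge1$.

(i) Choose a basis $b_1,\dots,b_v$ of $V_\fp$ with $Z_\fp=I_\fp b_1\oplus R_\fp b_2\oplus\dots\oplus R_\fp b_v$. The first row of $\alpha$ then has entries in $I_\fp$. Since $\alpha$ is alternating, its first column lies in $I_\fp b_2+\dots+I_\fp b_v\subseteq\fp Z_\fp$. So $Z_\fp$ is generated by $(v-1)+\kappa$ elements, and therefore $I_\fp$ is generated by $\kappa$ elements.

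(ii) Choose $u\in\{\kappa-1,\kappa\}$ with $v+u+r'$ odd. Then $u+r'\ge\kappa$, so Lemma \ref{rebuild} applies with $r'$ in place of $r$. It gives an ideal of the same grade as $I$, with $\kappa+r'$ minimal generators and a functional of rank $r'$. This functional is nonzero, so by Lemma \ref{count} the format is $(\kappa+r',n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{build}]
Apply Lemma \ref{rebuild} with $\alpha=0$, so that $\kappa$ is the minimal number of generators of $Z$.

In (i) take $M=R/L$, so that $v=1$. If $\kappa+r\ge6$, choose $u\in\{\kappa-1,\kappa\}$ with $w$ even; then $w\ge6$. Otherwise take $u=4-r$, so that $w=4$, and let $c_1,\dots,c_u$ represent the given elements with pairwise products zero. In (ii) take $M=\Ext^3_R(R/L,R)$, whose Betti numbers are $2,\kappa,\kappa-1,1$. Choose $u\in\{\kappa-1,\kappa\}$ with $w$ odd; then $w\ge7$. By Lemma \ref{rebuild}(b), the resulting ideal $I$ is linkable and has the required grade.

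Before localizing in the variables $z$, give them degree $1$ and give everything else degree $0$. Set $d=(w-v-1)/2\ge1$. Because $\alpha=0$, the resolution \eqref{BE} is homogeneous, with generators in these degrees:
\[
U,\ V^*:\ d,\qquad V,\ U^*:\ d+1,\qquad\text{last term}:\ 2d+1.
\]
The ideal $I$ is homogeneous, and $\Tor_\bullet^S(J/I,\Bbbk)$ is concentrated in degree $d+1$. So the map out of $A_3'$ in \eqref{les} is zero, and Lemma \ref{count} gives the asserted format. The sequence \eqref{les} also shows that $A_1$ and $A_2$ lie in degrees $d$ and $d+1$. Likewise $A_3$ lies in degrees $d+1$ and $2d+1$, and its part of degree $2d+1$ maps isomorphically onto $A'_3$.

Suppose that all products of elements of $A_1$ and $A_2$ that have degree at most $d+1$ vanish. Then $A_1A_1=0$, and $A_1A_2$ embeds in $A_3'$. By Lemma \ref{rebuild}(a) the class is then $\cG(r)$. If $d\ge2$ the supposition holds, since products have degree at least $2d>d+1$.

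It remains to treat $d=1$, that is, $v=1$ and $w=4$. We must show that the product of two elements of degree $1$ vanishes. Replace the entries $c_1',\dots,c_4'$ of $\psi$ by new variables $Y_1,\dots,Y_4$ of degree $0$, obtaining a ring $S^0$ and a Pfaffian ideal $J^0$. Let $I^0\subset J^0$ be generated by the four Pfaffians indexed by $U$, so that $J^0/I^0\cong S^0/(Y)$. The substitution $Y_i\mapsto c_i'$ gives a commutative diagram with exact rows
\[
\begin{array}{ccccc}
\Tor^{S^0}_\bullet(S^0/(Y),\Bbbk)&\longrightarrow&\Tor^{S^0}_\bullet(S^0/I^0,\Bbbk)&\longrightarrow&\Tor^{S^0}_\bullet(S^0/J^0,\Bbbk)\\
\downarrow&&\downarrow&&\downarrow{\scriptstyle\cong}\\
\Tor^{S}_\bullet(S/LS,\Bbbk)&\longrightarrow&A&\longrightarrow&A'.
\end{array}
\]
The vertical maps are algebra maps. The left column maps into degree $2$, so the middle vertical map is bijective in degree $1$. Two elements of degree $1$ in the upper middle term have product zero in the upper right term, because $J^0$ is of class $\cG(5)$ and its $\Tor_3$ lies in degree $3$. Their product therefore comes from $\Tor_i^{S^0}(S^0/(Y),\Bbbk)$ with $i\ge2$. The upper left term is an exterior algebra, and its generators map to the classes of $c_1,\dots,c_u,0,\dots,0$. These have pairwise products zero, so the left vertical map vanishes for $i\ge2$. This completes (i) and (ii).

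For (iii) we use a different grading, in which $R$ and the variables $t$ have degree $0$ and all other variables have degree $1$. Below, the degrees of the generators of a resolution are listed by homological degree, with multiplicities as exponents.

The ideal $L_0$ of Pfaffians of a generic alternating $5\times5$ matrix has resolution $(0;\,2^5;\,3^5;\,5)$. Apply the construction of (i) to $L_0$ with $u=4$ and $r=0$. The entries of $c'$ have degree $2$. So $U$, $V$, $V^*$, and the last term of \eqref{BE} have degrees $3$, $2$, $5$, and $7$. When $r=0$, the image of $A_2$ in $A_2'$ is $V^*\otimes\Bbbk$. Hence \eqref{les} shows that the resulting grade $3$ ideal $L$ has resolution $(0;\,3^4,4;\,5^6;\,7^2)$.

The canonical module $M$ of the quotient by $L$ therefore has, after a shift, the resolution $(0^2;\,2^6;\,3,4^4;\,7)$. Apply Lemma \ref{rebuild} to $M$ with $\alpha=0$, $u=5$, and $r=0$. As above, the resulting ideal has grade $3$ and format $(6,2)$. The entries of $c'$ again have degree $2$, and now $U$, $V$, $V^*$, and the last term of \eqref{BE} have degrees $5$, $4$, $7$, and $11$. By \eqref{les}, $A_1$ lies in degrees $5$ and $6$, $A_2$ lies in degrees $7$ and $8$, and $A_3$ lies in degree $11$. Since $5+5>8$ and $5+7>11$, all products vanish, and the class is $\cH(0,0)$.
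\end{proof}

\end{document}
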